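\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
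\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\Coh}{\mathcal{C}oh}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Symmetric products and rescaling of extensions]{Embedding derived categories of symmetric products\\ by rescaling extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Moon that the derived category of the $n$-th symmetric product of a curve embeds into that of the moduli space of stable bundles of rank $r > 2n$ with fixed determinant of coprime degree. The proof works for $r > n$, and it embeds the whole $S_{n}$-equivariant derived category of the $n$-th Cartesian power. The Borel--Weil--Bott theory of loop groups is replaced by one elementary vanishing lemma, which comes from degenerating an extension of sheaves to a direct sum.
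\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth complex projective curve $X$ of genus $g \ge 2$, a positive integer $r$, and a line bundle $L$ whose degree $d$ is coprime to $r$. The stable bundles of rank $r$ and determinant $L$ are parametrized by a smooth Fano variety $\rM = \rM_{X}(r, L)$ of dimension $(r^{2}-1)(g-1)$, and $X \times \rM$ carries a Poincar\'e bundle $\cE$ \cite{Ram73}. We write $X_{n} = X^{n}/S_{n}$ for the $n$-th symmetric product.

\subsection{Derived category of the moduli space}

The bundle $\cE$ defines an embedding $\rD^{b}(X) \hookrightarrow \rD^{b}(\rM)$. The first cases are due to Narasimhan \cite{Nar17}, Fonarev--Kuznetsov \cite{FK18} and Belmans--Mukhopadhyay \cite{BM19}, and the general case to Lee--Moon \cite{LM23a}. In rank two, symmetric products were treated by Lee--Narasimhan \cite{LN21}, Tevelev--Torres \cite{TT21} and Xu--Yau \cite{XY21}. In higher rank, Lee and Moon embedded $\rD^{b}(X_{n})$ into $\rD^{b}(\rM)$ for $r > 2n$ \cite[Theorem A]{LM23b}. The purpose of this paper is to give a simpler proof of their theorem. We use the same functor, and we need a weaker bound on the rank.

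\begin{theoremletter}\label{thm:embedding}
If $r > n$, there is a fully faithful Fourier--Mukai transform $\rD^{b}(X_{n}) \to \rD^{b}(\rM)$.
\end{theoremletter}

The category $\rD^{b}(X_{n})$ is a full subcategory of the equivariant derived category $\rD^{b}_{S_{n}}(X^{n})$, and it takes no more work to embed the larger one.

\begin{theoremletter}\label{thm:equivariant}
If $r > n$, there is a fully faithful Fourier--Mukai transform $\rD^{b}_{S_{n}}(X^{n}) \to \rD^{b}(\rM)$.
\end{theoremletter}

We know of two earlier approaches in higher rank. Lee and Moon verify the Bondal--Orlov criterion. They degenerate the fibers of the kernel to sums of Schur functors, pass to trivial determinant through parabolic bundles, remove the unstable locus with the quantization theorem of \cite{HL15}, and conclude with Teleman's Borel--Weil--Bott theorem \cite{Tel98} and the combinatorics of Weyl alcoves. Xu \cite{Xu25} constructs semiorthogonal collections for general structure groups. His Theorem 1 includes $\rD^{b}(X_{n})$ for $2n \le r(g-1)$, a wider range than ours when $g \ge 3$. He uses Borel--Weil--Bott theory for loop groups, the highest weight structure on representations of current groups, and derived $\Theta$-stratifications. He also relates the problem to the stack $[X^{n}/S_{n}]$, through a Schur--Weyl duality for current groups.

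The proof below quotes none of these results. Apart from basic facts on moduli of sheaves and on local cohomology, it uses Kodaira vanishing and Orlov's generators for the derived category of a projective variety.

\subsection{Idea of proof}

We test full faithfulness on vector bundles instead of skyscraper sheaves. Let $A$ and $B$ be very negative bundles of rank $r$ on $X$, with $B$ much more negative than $A$. Let $P_{A}$ be the Picard bundle on $\rM$ with fiber $\Hom(A, E)$ at $E$. Both theorems follow formally from the formula
\begin{equation}\label{eqn:introformula}
	\rH^{*}(\rM, \Sym^{n}(P_{A}^{*}) \otimes P_{B}^{\otimes n}) \cong \Hom(B, A)^{\otimes n}.
\end{equation}

Our tool is the following observation (Lemma \ref{lem:rescaling}). On a moduli stack of extensions $0 \to F \to E \to G \to 0$, we can scale the extension class to zero. Consequently, a vector bundle has no cohomology if the scalars of $G$ act with positive weights on its fibers at split extensions. We use this twice.

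First, we take for $F$ a destabilizing subsheaf. This shows that the left side of \eqref{eqn:introformula} does not change when we allow unstable $E$, \emph{including sheaves with torsion}. Since $\Sym(P_{A}^{*})$ is the algebra of functions on $P_{A}$, we are now computing the cohomology of $P_{B}^{\otimes n}$ on a stack of maps $A \to E$. Up to loci of large codimension, this is the stack of all extensions of a torsion sheaf by $A$.

Second, we take $F = A$. We may do so precisely because $E$ is allowed to have torsion. The weight zero part of $\Hom(B, A \oplus G)^{\otimes n}$ is $\Hom(B, A)^{\otimes n}$, and all other weights are positive. This gives \eqref{eqn:introformula}.

Several ingredients are borrowed. The kernel is that of \cite{LN21, TT21, LM23b}. Removing unstable strata by the weights of local cohomology is Teleman's method \cite{Tel00}; see also \cite{TW09, HL15}. Our strata are a coarsening of the Harder--Narasimhan strata of \cite{AB83}, and the action of $[\AA^{1}/\Gm]$ on a stratum comes from Halpern-Leistner's theory \cite{HL20}. Approximating the moduli of bundles by maps to or from a fixed bundle of the same rank is the method of Bifet--Ghione--Letizia \cite{BGL94}. Formula \eqref{eqn:introformula} is an analogue of the Yoneda lemma for strict polynomial functors \cite{FS97}, and it is related to the cohomology of tautological bundles on Quot schemes \cite{Kru23, MN24}. What we add is the reduction to \eqref{eqn:introformula}, together with the observation that on the stack of coherent sheaves the weight argument also computes the cohomology.

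\subsection{A question}

The bound $r > n$ is optimal for the functor in Theorem \ref{thm:equivariant} (Remark \ref{rmk:sharp}), but not in general for Theorem \ref{thm:embedding}. The unstable strata that contain vector bundles have codimension greater than $(r-1)(g-1)$, which suggests the following.

\begin{question}
Can a similar argument embed $\rD^{b}(X_{n})$ for all $n \le (r-1)(g-1)$?
\end{question}

\subsection{Structure of the paper}

Section \ref{sec:stacks} introduces the stacks and estimates some codimensions. Section \ref{sec:kernel} reduces the theorems to \eqref{eqn:introformula}. Section \ref{sec:quantization} contains the vanishing lemma and its first application. Section \ref{sec:Picard} contains the second application and finishes the proof. Section \ref{sec:Fanovisitor} records a consequence for Fano visitors.

\subsection*{Convention}

The ground field is $\CC$, and $\cO_{X}(1)$ is a fixed very ample line bundle. Since $\rM$ is Fano, Kodaira vanishing gives $\rH^{*}(\rM, \cO) = \CC$. This settles the case $n = 0$, so we assume $1 \le n < r$. We often omit pull-backs from the notation.

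%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Moduli stack of coherent sheaves}\label{sec:stacks}

In this section, we describe the two stacks of extensions to which the vanishing lemma will be applied.

\subsection{Sheaves with fixed determinant}

The stack $\Coh(s, e)$ of coherent sheaves on $X$ of rank $s \ge 0$ and degree $e$ is smooth of dimension $s^{2}(g-1)$, because $\Ext^{2}$ vanishes on a curve. The differential of the morphism $\det : \Coh(r, d) \to \Pic^{d}(X)$ to the Picard scheme is the trace map. As $r > 0$, the trace splits off a direct summand:
\[
	\Ext^{1}(E, E) = \Ext^{1}(E, E)_{0} \oplus \rH^{1}(\cO_{X}) \cdot \id_{E}.
\]
So the fiber $\cC := \det^{-1}(L)$ is smooth of dimension $r^{2}(g-1) - g$, and its tangent space at $E$ is $\Ext^{1}(E, E)_{0}$. Note that $\cC$ is a closed substack of $\Coh(r, d)$, so its objects keep all of their automorphisms.

For a coherent sheaf $F$, set $\delta(F) := r \deg F - d \rk F$. This is additive in exact sequences, and $\delta(E) = 0$ for $E \in \cC$.

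\begin{definition}
For an integer $c \ge 0$, let $\cC_{c} \subset \cC$ be the substack of sheaves $E$ such that $\delta(F) \le c$ for every subsheaf $F \subset E$.
\end{definition}

In a family of finite type, the degrees of subsheaves are bounded above. Hence the $\cC_{c}$ exhaust $\cC$, and they are open by the properness of relative Quot schemes. Every quotient of $E \in \cC_{c}$ has $\delta \ge -c$, so $E$ has no nonzero map to a line bundle with $\delta < -c$. By Serre duality, there is an integer $m_{c} \ge 0$ such that
\begin{equation}\label{eqn:bounded}
	\rH^{1}(X, E \otimes J) = 0 \quad \text{for all $E \in \cC_{c}$ and all line bundles $J$ with $\deg J \ge m_{c}$.}
\end{equation}
In particular, these sheaves form a bounded family. Thus $\cC_{c} = [Y/\GL_{N}]$ for a locally closed subscheme $Y$ of a Quot scheme. The center of $\GL_{N}$ acts trivially on $Y$ and gives the scalar automorphisms of $E$.

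The stack $\cC_{0}$ parametrizes stable bundles, and $\cE$ identifies it with $\rM \times B\Gm$. So for a vector bundle $W$ on which the scalar automorphisms act trivially,
\begin{equation}\label{eqn:gerbe}
	\rH^{*}(\cC_{0}, W) \cong \rH^{*}(\rM, W).
\end{equation}

\subsection{Unstable strata}

For $c \ge 1$, let $\cS_{c}$ be the stack of flat families of exact sequences
\[
	0 \to F \to E \to G \to 0, \qquad E \in \cC_{c}, \quad \delta(F) = c.
\]
A subsheaf of $E$ of rank $r$ has $\delta \le 0$, so $s := \rk F$ is less than $r$. Since $(r, d) = 1$, the rank and the degree of $F$ are then determined by $c$. Thus $\cS_{c}$ is a relative Quot scheme over $\cC_{c}$.

\begin{lemma}\label{lem:strata}
The map $\cS_{c} \to \cC_{c}$ is a closed embedding with complement $\cC_{c-1}$. The stack $\cS_{c}$ is smooth, its normal space at $E$ is $\Ext^{1}(F, G)$, and its codimension is at least $\max(c, r)$. Together with any sequence, it contains the split sequence with the same $F$ and $G$.
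\end{lemma}

\begin{proof}
Every subsheaf $I \subset G$ has $\delta(I) \le 0$, because its preimage in $E$ has $\delta = c + \delta(I)$. A subsheaf of $F \oplus G$ is an extension of a subsheaf of $G$ by a subsheaf of $F$, so $F \oplus G \in \cC_{c}$. This is the last assertion.

Let $F' \subset E$ be any subsheaf with $\delta(F') = c$, and let $I$ be the image of a map $F' \to G$. The kernel has $\delta \le c$, so $\delta(I) \ge 0$, and hence $\delta(I) = 0$. As $\rk I \le \rk F' < r$ and $(r, d) = 1$, we get $\rk I = \deg I = 0$, that is, $I = 0$. Therefore $\Hom(F', G) = 0$. It follows that $F' \subset F$, and by symmetry $F' = F$. So a nonempty fiber of the projective morphism $\cS_{c} \to \cC_{c}$ is a single point, with tangent space $\Hom(F, G) = 0$. Hence the morphism is a closed embedding. Its complement is $\cC_{c-1}$ by definition.

To see smoothness, consider a small extension of Artin rings. Since $\Ext^{2}$ vanishes, we can lift $F$ and $G$, and then the extension class. Tensoring the lifted sequence with an infinitesimal deformation of $\cO_{X}$ changes $\det E$ by the $r$-th power of that deformation. So we can also arrange that the determinant remains $L$.

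The tangent space of $\cS_{c}$ is the kernel of the natural map $\Ext^{1}(E, E)_{0} \to \Ext^{1}(F, G)$ \cite[Proposition 2.2.7]{HuL10}. This map is onto, because $\Ext^{1}(E, E) \to \Ext^{1}(F, G)$ is onto and kills $\rH^{1}(\cO_{X}) \cdot \id_{E}$. So the normal space is $\Ext^{1}(F, G)$. By Riemann--Roch, its dimension is
\[
	-\chi(F, G) = s(r-s)(g-1) + c.
\]
If $s > 0$, this is at least $(r-1) + c$. If $s = 0$, it equals $c = r \deg F \ge r$.
\end{proof}

\subsection{Moduli stack of pairs}\label{ssec:pairs}

Set $A_{a} := \cO_{X}(-a)^{\oplus r}$. We always take $a > |d|$, so that $\ell := d - \deg A_{a}$ is positive. On the open substack of $\cC$ where $\rH^{1}(X, E(a)) = 0$, the spaces $\Hom(A_{a}, E)$ are the fibers of a vector bundle. We call it the \emph{Picard bundle} $P_{a}$.

The pairs $(E, \varphi)$ with $E \in \cC$ and $\varphi \in \Hom(A_{a}, E)$ form a stack which is affine and of finite type over $\cC$. Fix
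\[
	k := \dim \rM + 2, \qquad c_{0} := k + r^{2}g, \qquad a_{0} := m_{c_{0}} + k + |d|.
\]
For $a \ge a_{0}$, we consider two open substacks of the stack of pairs:
\[
	\cV := \{(E, \varphi) \;|\; E \in \cC_{c_{0}}\}, \qquad \cQ := \{(E, \varphi) \;|\; \varphi \text{ is injective}\}.
\]
By \eqref{eqn:bounded}, $\cV$ is the total space of $P_{a}$ over $\cC_{c_{0}}$. On the other hand, $\cQ$ is the stack of extensions
\[
	0 \to A_{a} \to E \to G \to 0, \qquad E \in \cC,
\]
where $G$ is a torsion sheaf of length $\ell$ and isomorphisms are the identity on $A_{a}$. Every subsheaf of such an $E$ has degree at most $\ell$, so $\cQ$ lies over $\cC_{c}$ for some $c$.

\begin{lemma}\label{lem:codim}
The stacks $\cV$ and $\cQ$ are Cohen--Macaulay, and in each of them the complement of $\cV \cap \cQ$ has codimension at least $k$.
\end{lemma}

\begin{proof}
Write $A = A_{a}$. Since $\chi(A, E) = r^{2}(1-g) + r\ell$, the stack $\cV$ is smooth of dimension $r\ell - g$. Given $E \in \cC_{c_{0}}$, choose distinct points $x_{1}, \dots, x_{k}$ at which $E$ is locally free. By \eqref{eqn:bounded} with $J = \cO_{X}(a)(-\sum x_{i})$, the evaluation map
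\[
	\Hom(A, E) \to \bigoplus_{i=1}^{k} \Hom(A|_{x_{i}}, E|_{x_{i}})
\]
is onto. If $\varphi$ is not injective, its $k$ values are all singular $r \times r$ matrices. So $\cV \setminus \cQ$ has codimension at least $k$ in every fiber of $\cV \to \cC_{c_{0}}$.

The locus $\cQ \setminus \cV$ lies over the strata $\cS_{c}$ with $c > c_{0}$, which have codimension greater than $c_{0}$ by Lemma \ref{lem:strata}. The fibers of $\cQ \to \cC$ have dimension at most $\dim \Hom(A, A) + \dim \Hom(A, G) = r^{2} + r\ell$. Therefore
\[
	\dim (\cQ \setminus \cV) < \big(r^{2}(g-1) - g - c_{0}\big) + r^{2} + r\ell = (r\ell - g) - k.
\]
In particular, $\dim \cQ \le r\ell - g$. If we drop the condition on $\det E$ from the definition of $\cQ$, we obtain the total space of the vector bundle on $\Coh(0, \ell)$ with fiber $\Ext^{1}(G, A)$. This is smooth of dimension $r\ell$, and $\cQ$ is a fiber of a morphism from it to $\Pic^{d}(X)$. So $\cQ$ is locally cut out by $g$ equations. It is therefore a local complete intersection of pure dimension $r\ell - g$, and both assertions about $\cQ$ follow.
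\end{proof}

\subsection{Local cohomology}

Each of the stacks $\cC_{c}$, $\cV$ and $\cQ$ has the form $\cY = [Y/\GL_{N}]$ with $Y$ quasi-projective, and $\rH^{i}(\cY, W) = \rH^{i}(Y, W)^{\GL_{N}}$. Taking invariants is exact, so the following standard facts for schemes \cite[Theorems 2.8 and 3.8]{Har67} hold for $\cY$. Let $W$ be a vector bundle on $\cY$, and let $\cZ \subset \cY$ be a closed substack with ideal $\cI$.
\begin{enumerate}
\item[(L1)] We have $\rH^{i}_{\cZ}(\cY, W) = \varinjlim_{j} \Ext^{i}(\cO/\cI^{j}, W)$.
\item[(L2)] If $\cY$ is Cohen--Macaulay and $\cZ$ has codimension at least $k$, then the restriction $\rH^{i}(\cY, W) \to \rH^{i}(\cY \setminus \cZ, W)$ is an isomorphism for $i \le k-2$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fourier--Mukai kernel and Picard bundles}\label{sec:kernel}

In this section, we define the two functors and reduce their full faithfulness to a statement about Picard bundles.

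\subsection{Fourier--Mukai kernel}

Let $\cE^{\boxtimes n}$ be the $S_{n}$-equivariant bundle on $X^{n} \times \rM$ obtained by tensoring the $n$ pull-backs of $\cE$. Let $p_{1}$ and $p_{2}$ be the two projections. Define
\[
	\Psi : \rD^{b}_{S_{n}}(X^{n}) \to \rD^{b}(\rM), \qquad \Psi(K) := \big(Rp_{2*}(p_{1}^{*}K \otimes \cE^{\boxtimes n})\big)^{S_{n}}.
\]
The quotient map $q : X^{n} \to X_{n}$ is finite and flat, and $(q_{*}\cO_{X^{n}})^{S_{n}} = \cO_{X_{n}}$. By the projection formula, $q^{*} : \rD^{b}(X_{n}) \to \rD^{b}_{S_{n}}(X^{n})$ is fully faithful, and $\Psi \circ q^{*}$ is the Fourier--Mukai transform with kernel
\[
	\cF := \big((q \times \id)_{*}\cE^{\boxtimes n}\big)^{S_{n}}.
\]
This is the kernel of \cite{LM23b}. So Theorems \ref{thm:embedding} and \ref{thm:equivariant} both follow once $\Psi$ is fully faithful.

\subsection{Reduction to Picard bundles}

Let $a \ge a_{0}$ and $b \ge a + 2g$, so that $\Ext^{1}(A_{b}, A_{a}) = 0$. Set $U := \Hom(A_{b}, A_{a})$. We write $\Gamma^{n}P_{a} := (P_{a}^{\otimes n})^{S_{n}}$, which is the dual of $\Sym^{n}(P_{a}^{*})$. Each $f \in U$ defines a map $P_{a} \to P_{b}$, $\varphi \mapsto \varphi f$. Tensoring $n$ such maps and restricting to $\Gamma^{n}P_{a}$, we obtain an $S_{n}$-equivariant linear map
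\[
	\theta : U^{\otimes n} \to \Hom_{\rM}(\Gamma^{n}P_{a}, P_{b}^{\otimes n}).
\]
It is characterized by
\begin{equation}\label{eqn:theta}
	\theta(f_{1} \otimes \cdots \otimes f_{n})(\varphi^{\otimes n}) = \varphi f_{1} \otimes \cdots \otimes \varphi f_{n}.
\end{equation}
The following precise form of \eqref{eqn:introformula} will be proved in Section \ref{sec:Picard}.

\begin{proposition}\label{prop:key}
For $a \ge a_{0}$ and $b \ge a + 2g$, the map $\theta$ is bijective, and $\Ext^{i}_{\rM}(\Gamma^{n}P_{a}, P_{b}^{\otimes n}) = 0$ for $i > 0$.
\end{proposition}

\begin{lemma}\label{lem:reduction}
Proposition \ref{prop:key} implies that $\Psi$ is fully faithful.
\end{lemma}

\begin{proof}
Consider the equivariant bundles $K_{a} := (A_{a}^{*})^{\boxtimes n} = \cO_{X}(a)^{\boxtimes n} \otimes (\CC^{r})^{\otimes n}$ on $X^{n}$. For $a$ and $b$ as above, the K\"unneth formula gives $\Psi(K_{a}) = \Gamma^{n}P_{a}$ and $\Psi(K_{b}) = \Gamma^{n}P_{b}$. It also shows that $\Ext^{*}_{S_{n}}(K_{a}, K_{b})$ is $(U^{\otimes n})^{S_{n}}$, placed in degree zero. By its naturality, the map
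\begin{equation}\label{eqn:PsionExt}
	\Psi : \Ext^{*}_{S_{n}}(K_{a}, K_{b}) \to \Ext^{*}_{\rM}(\Psi(K_{a}), \Psi(K_{b})) = \Ext^{*}_{\rM}(\Gamma^{n}P_{a}, P_{b}^{\otimes n})^{S_{n}}
\end{equation}
is the invariant part of $\theta$. By Proposition \ref{prop:key}, it is bijective.

We claim that any $n+1$ consecutive $K_{a}$ generate $\rD^{b}_{S_{n}}(X^{n})$ under shifts, cones and direct summands. On a smooth projective variety of dimension $n$, any $n+1$ consecutive powers of a very ample line bundle generate the derived category in this sense \cite[Theorem 4]{Orl09}. Let $\Ind : \rD^{b}(X^{n}) \to \rD^{b}_{S_{n}}(X^{n})$ be the induction functor. Every equivariant object $K$ is a summand of $\Ind K = K \otimes \CC[S_{n}]$. Hence any $n+1$ consecutive objects $\Ind \cO_{X}(a)^{\boxtimes n} = \cO_{X}(a)^{\boxtimes n} \otimes \CC[S_{n}]$ generate $\rD^{b}_{S_{n}}(X^{n})$. These are summands of the $K_{a}$: since $n \le r$, the orbit of $e_{1} \otimes \cdots \otimes e_{n}$ spans a regular representation in $(\CC^{r})^{\otimes n}$. This proves the claim.

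The bijectivity of $\Psi$ on $\Ext^{*}_{S_{n}}(K, K')$ is preserved by shifts, cones and summands in either variable. Now apply \eqref{eqn:PsionExt} with $a_{0} \le a \le a_{0} + n$ and $b_{0} \le b \le b_{0} + n$, where $b_{0} = a_{0} + n + 2g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Rescaling and quantization}\label{sec:quantization}

In this section, we prove the vanishing lemma and use it to remove the unstable strata.

\subsection{Rescaling an extension}

Let $\cS$ be either $\cS_{c}$ or $\cQ$. In both cases, $\cS$ parametrizes exact sequences $0 \to F \to E \to G \to 0$, with $F = A_{a}$ in the second case. A split sequence has the automorphisms $\id_{F} \oplus \lambda\, \id_{G}$ for $\lambda \in \Gm$.

\begin{definition}\label{def:weight}
The \emph{weights} of a vector bundle $W$ on $\cS$ are the weights of this $\Gm$ on the fibers of $W$ at all split sequences.
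\end{definition}

For example, the fiber of a Picard bundle $P_{b}$ is $\Hom(A_{b}, F) \oplus \Hom(A_{b}, G)$, and the two summands have weights $0$ and $1$. The normal bundle of $\cS_{c}$ has fiber $\Ext^{1}(F, G)$, so all of its weights are $1$.

\begin{lemma}\label{lem:rescaling}
If all weights of $W$ are positive, then $\rH^{*}(\cS, W) = 0$.
\end{lemma}

\begin{proof}
Given a family of sequences in $\cS$ over a base $T$, form the graded module
\[
	\widetilde{E} := F \oplus tE \oplus t^{2}E \oplus \cdots \subset E[t], \qquad \deg t = 1.
\]
The exact sequence $0 \to F[t] \to \widetilde{E} \to tG[t] \to 0$ is a $\Gm$-equivariant flat family over $T \times \AA^{1}$, and its formation commutes with base change. It is the original family over $t \ne 0$. Over $t = 0$ it is the split family, with $F$ in degree $0$ and $G$ in degree $1$. The determinant is unchanged. So the new family lies in $\cS$; for $\cS_{c}$, we use the last assertion of Lemma \ref{lem:strata}. We obtain a morphism
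\[
	h : \cS \times [\AA^{1}/\Gm] \to \cS
\]
whose restriction to $t = 1$ is the identity. Hence $h^{*}$ is injective on $\rH^{*}(\cS, W)$, and it suffices to show that $R\pi_{*}h^{*}W = 0$, where $\pi$ is the projection to $\cS$.

Over a smooth affine chart $\mathrm{Spec}\, R \to \cS$, the bundle $h^{*}W$ is a finitely generated graded $R[t]$-module $\widetilde{W}$, and $R\pi_{*}h^{*}W$ is its degree zero part. The fiber of $\widetilde{W}/t\widetilde{W}$ at a closed point of $\mathrm{Spec}\, R$ is the fiber of $W$ at a split sequence, graded by weight. By Nakayama's lemma, $\widetilde{W}/t\widetilde{W}$ lies in positive degrees. The lowest graded piece of $\widetilde{W}$ injects into $\widetilde{W}/t\widetilde{W}$, so $\widetilde{W}$ lies in positive degrees too.
\end{proof}

\subsection{Contribution of unstable strata}

The next statement is an instance of the quantization principle of \cite{Tel00, HL15}. It follows directly from the lemma.

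\begin{proposition}\label{prop:quantization}
Let $a, b \ge a_{0}$ and $0 \le m < r$. For $W = \Sym^{m}(P_{a}^{*}) \otimes P_{b}^{\otimes m}$, restriction gives an isomorphism $\rH^{*}(\cC_{c_{0}}, W) \cong \rH^{*}(\rM, W)$.
\end{proposition}

\begin{proof}
Let $1 \le c \le c_{0}$. Let $\cI$, $\cN$ and $e$ be the ideal, the normal bundle and the codimension of $\cS_{c}$ in $\cC_{c}$. Both stacks are smooth, so $\cI^{j}/\cI^{j+1} = \Sym^{j}(\cN^{*})$ and $R\mathcal{H}om(\cO_{\cS_{c}}, \cO) = \det \cN[-e]$. Hence
\[
	\Ext^{i}(\cI^{j}/\cI^{j+1}, W) \cong \rH^{i-e}(\cS_{c}, W \otimes \det \cN \otimes \Sym^{j}\cN).
\]
The weights of the bundle on the right are at least $-m + e + j$. This is positive, because $e \ge r$ by Lemma \ref{lem:strata}. By Lemma \ref{lem:rescaling}, these groups vanish for all $i$ and all $j \ge 0$. So $\Ext^{*}(\cO/\cI^{j}, W) = 0$ for all $j$, and $\rH^{*}_{\cS_{c}}(\cC_{c}, W) = 0$ by (L1). Thus $\rH^{*}(\cC_{c}, W) \cong \rH^{*}(\cC_{c-1}, W)$. We descend to $\cC_{0}$ and apply \eqref{eqn:gerbe}.
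\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cohomology of Picard bundles}\label{sec:Picard}

We now apply Lemma \ref{lem:rescaling} to the stack $\cQ$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\cV$ and $\cQ$ be the stacks of Section \ref{ssec:pairs} for the given $a$. We have $\Ext^{1}(A_{b}, E) = 0$ at every point of $\cV \cup \cQ$. On $\cV$ this follows from \eqref{eqn:bounded}. On $\cQ$ it holds because $\Ext^{1}(A_{b}, A_{a}) = 0$ and $G$ is torsion. So $P_{b}$ is a vector bundle on $\cV \cup \cQ$, and there is a map of vector bundles
\[
	u : U^{\otimes n} \otimes \cO \to P_{b}^{\otimes n}, \qquad f_{1} \otimes \cdots \otimes f_{n} \mapsto \varphi f_{1} \otimes \cdots \otimes \varphi f_{n}.
\]

On $\cQ$, the map $u$ is injective on every fiber, so its cokernel is a vector bundle. At a split sequence, $u$ is the inclusion
\[
	U^{\otimes n} \subset \big(U \oplus \Hom(A_{b}, G)\big)^{\otimes n},
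\]
where $U$ has weight $0$ and $\Hom(A_{b}, G)$ has weight $1$. So all weights of the cokernel are positive. By Lemma \ref{lem:rescaling}, $u$ induces an isomorphism on $\rH^{*}(\cQ, -)$.

By Lemma \ref{lem:codim} and (L2), restriction identifies the cohomology of a vector bundle on $\cQ$, on $\cV \cap \cQ$ and on $\cV$ in degrees at most $k - 2 = \dim \rM$. Therefore $u$ induces isomorphisms
\begin{equation}\label{eqn:onV}
	U^{\otimes n} \otimes \rH^{i}(\cV, \cO) \cong \rH^{i}(\cV, P_{b}^{\otimes n}), \qquad i \le \dim \rM.
\end{equation}

It remains to rewrite both sides. Let $m$ be $0$ or $n$. Since $\cV$ is the total space of $P_{a}$,
\[
	\rH^{i}(\cV, P_{b}^{\otimes m}) = \bigoplus_{j \ge 0} \rH^{i}(\cC_{c_{0}}, \Sym^{j}(P_{a}^{*}) \otimes P_{b}^{\otimes m}).
\]
The scalar automorphism $\lambda\, \id_{E}$ acts on the $j$-th bundle by $\lambda^{m-j}$. Cohomology on $\cC_{c_{0}} = [Y/\GL_{N}]$ consists of invariants, so only the summand $j = m$ can be nonzero. By Proposition \ref{prop:quantization},
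\[
	\rH^{i}(\cV, P_{b}^{\otimes m}) \cong \rH^{i}(\rM, \Sym^{m}(P_{a}^{*}) \otimes P_{b}^{\otimes m}) = \Ext^{i}_{\rM}(\Gamma^{m}P_{a}, P_{b}^{\otimes m}).
\]
For $i = 0$, a homomorphism $\gamma$ on the right corresponds to the section whose value at $(E, \varphi)$, for stable $E$, is $\gamma(\varphi^{\otimes m})$. Thus \eqref{eqn:onV} becomes
\[
	U^{\otimes n} \otimes \rH^{i}(\rM, \cO) \cong \Ext^{i}_{\rM}(\Gamma^{n}P_{a}, P_{b}^{\otimes n}), \qquad i \le \dim \rM,
\]
and for $i = 0$ this map is $\theta$ by \eqref{eqn:theta}. The left side vanishes for $i > 0$, and the right side vanishes for $i > \dim \rM$. The proposition follows.
\end{proof}

By Lemma \ref{lem:reduction}, $\Psi$ is fully faithful, and Theorems \ref{thm:embedding} and \ref{thm:equivariant} are proved.

\begin{remark}\label{rmk:sharp}
The functor $\Psi$ is not fully faithful when $n \ge r$. It sends the skyscraper sheaf at $(x, \dots, x)$, twisted by the sign character, to $\wedge^{n}(\cE|_{\{x\} \times \rM})$. For $n > r$ this is zero. For $n = r$ it is a line bundle which does not depend on $x$, although the skyscraper sheaves at different points are orthogonal.
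\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fano visitors}\label{sec:Fanovisitor}

A \emph{Fano host} of a smooth projective variety $V$ is a smooth Fano variety whose derived category contains $\rD^{b}(V)$ as a full triangulated subcategory. If one exists, $V$ is a \emph{Fano visitor}. The deduction in \cite[Section 7]{LM23b} now applies in rank $n+1$ instead of $2n+1$.

\begin{corollary}
The symmetric product $X_{n}$ has a Fano host of dimension $n(n+2)(g-1)$, and $\Jac(X)$ has a Fano host of dimension $g(g+2)(g-1)$.
\end{corollary}

\begin{proof}
Take $r = n+1$ and $d = 1$ in Theorem \ref{thm:embedding}. The Abel--Jacobi map $\alpha : X_{g} \to \Jac(X)$ is a birational morphism of smooth projective varieties, so $R\alpha_{*}\cO = \cO$ and $L\alpha^{*}$ is fully faithful. Hence a Fano host of $X_{g}$ is one of $\Jac(X)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

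\end{document}
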